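\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\def\A{\mathbb A}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\X{\mathcal X}
\def\Nn{\mathcal N}
\def\Nb{\overline{\mathcal N}}
\def\e{\mathbf e}
\def\eps{\varepsilon}

\begin{document}

\title[Periodic beta-representations]{Periodic beta-representations\\ with almost minimal digit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11A63, 11K16, 11K41}
\keywords{Salem numbers, Salem-Chabauty numbers, beta-expansions, Schmidt's conjecture, shift radix systems}

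\begin{abstract}
We prove that the $p$-adic version of Schmidt's conjecture holds outside a closed null set as soon as the digit $1$ is allowed in addition to the usual digits in $[0,1)$. This property characterises the Pisot-Chabauty and Salem-Chabauty numbers. We obtain analogous results for all real Salem numbers and for discretised rotations.\end{abstract}
\maketitle

\section{Introduction}
Let $\beta>1$ be a real number. A \emph{beta-representation} of $x$ is a series
\begin{equation}\label{rep}
x=\frac{d_1}{\beta}+\frac{d_2}{\beta^2}+\cdots
\end{equation}
whose digits $d_t$ belong to a finite set. For $x\in[0,1)$, iteration of the map $x\mapsto\beta x-\lfloor\beta x\rfloor$ yields a distinguished representation with digits in $\{0,\ldots,\lfloor\beta\rfloor\}$, the \emph{beta-expansion} of R\'enyi and Parry \cite{Parry,Renyi}. If $\beta$ is a Pisot number, every element of $\Q(\beta)\cap[0,1)$ has an eventually periodic beta-expansion, by a theorem of Bertrand and Schmidt \cite{Bertrand,Schmidt}. Schmidt conjectured the same for Salem numbers. The conjecture is not settled for any Salem number. Most of the known results concern the expansion of $1$ (\emph{cf.}~\cite{AH,Boyd4,Boyd6}), and a heuristic argument of Boyd \cite{Boyd6} suggests that periodicity fails in large degree.

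Scheicher, Sirvent and Surer \cite{SSS} defined beta-expansions in $\Z_p$, with digits in $[0,1)$. They proved the theorem of Bertrand and Schmidt for Pisot-Chabauty numbers. They also showed that the base is a Pisot-Chabauty or Salem-Chabauty number if $1$ and infinitely many other positive integers have eventually periodic expansions. The case of Salem-Chabauty numbers remained open. In degree two it contains instances of another open problem, the periodicity of discretised rotations (\emph{cf.}~\cite{ABPS,AP,KT}).

One may instead ask for eventually periodic representations that need not be the beta-expansion. This question was studied by Baker, Mas\'akov\'a, Pelantov\'a and V\'avra \cite{BMPV} and by Kala and V\'avra \cite{KV}. V\'avra \cite{Vavra} proved that for every algebraic base, and thus for every Salem number, some finite digit set is sufficient for all elements of $\Q(\beta)$. To our knowledge, it was not known whether the number of digits can be close to that of the beta-expansion.

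In the present article, we show that one additional digit is enough in $\Z_p$, and that one or two are enough in $\R$. Let $\beta$ be a Salem-Chabauty number of any degree. By Theorem~\ref{thmpadic}, every $x\in\Q(\beta)\cap\Z_p$ whose beta-expansion contains a certain fixed word has an eventually periodic representation with digits in the closed interval $[0,1]$. The only new digit is $1$, and its frequency can be made arbitrarily small. This leads to Theorem~\ref{thmchar}: almost all positive integers have such a representation if and only if the base is a Pisot-Chabauty or Salem-Chabauty number. For every real Salem number, Theorem~\ref{thmsalem} gives eventually periodic representations with the digits
$$
-1,\,0,\,1,\,\ldots,\,\lfloor\beta+\beta^{-1}\rfloor
$$
for all elements of $\Q(\beta)$ in an open subset of $[0,1]$ of full measure. In both settings, one further digit and an integer part remove all exceptions (Corollaries~\ref{corpadic} and~\ref{corsalem}). Theorem~\ref{thmrot} is the corresponding statement for discretised rotations. We do not prove Schmidt's conjecture itself, since our representations are in general different from the beta-expansions.

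The difficulty lies in the conjugates on the unit circle, where the remainders of \eqref{rep} move like a random walk. With a single additional digit, there is no choice at most steps, and we cannot steer an individual orbit. We therefore follow the set of all reachable remainders. An isoperimetric inequality shows that this set, once it has a certain density, cannot be driven out of a large ball. A pigeonhole argument then shows that this density can be reached from one point. The approach is reminiscent of the evolving sets of Morris and Peres \cite{MP} and of the Loomis--Whitney inequality \cite{LW}, but we use no results from these papers.

Section 2 contains the definitions and a criterion for periodicity. In Section 3, we prove a general theorem on bounded solutions of almost linear recurrences. We apply it to $p$-adic numbers in Section 4, to Salem numbers in Section 5, and to shift radix systems in Section 6.

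\section{Basic definitions and results}
Let $p$ be a prime and $\A_p:=\Z[\frac1p]$. For $\beta\in\Q_p$ with $q:=|\beta|_p>1$, put
$$
\Nn:=\{0,\tfrac1q,\ldots,\tfrac{q-1}q\}\quad\text{and}\quad\Nb:=\Nn\cup\{1\}.
$$
The set $\Nn$ is a complete residue system of $\beta\Z_p$ modulo $\Z_p$. Hence each $x\in\Z_p$ has exactly one representation \eqref{rep} with digits in $\Nn$, which is its \emph{beta-expansion} in the sense of \cite{SSS}. The numbers whose expansion starts with a given word of length $L$ form a residue class modulo $q^L$.

\begin{defn}
Let $\beta\in\Q_p$ be integral over $\A_p$, and suppose that $\beta$ is the only root of its minimal polynomial in $\overline{\Q}_p$ with $|\cdot|_p>1$. If all complex roots have modulus less than one, $\beta$ is a \emph{Pisot-Chabauty number} (PC number). If all of them have modulus one, $\beta$ is a \emph{Salem-Chabauty number} (SC number).
\end{defn}

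If $\beta$ is a PC number, every element of $\Q(\beta)\cap\Z_p$ has an eventually periodic beta-expansion \cite[Theorem~4.1]{SSS}. If $\beta$ is an SC number, the complex roots of its minimal polynomial $Q(X)=\sum_{j=0}^nq_jX^j$ are not roots of unity. They form pairs $\alpha,\alpha^{-1}$, so that $n\ge2$ and $q_0=q_n=1$. Vieta's formulas give $|q_j|_p\le q$ and $|q_{n-1}|_p=q$, that is,
\begin{equation}\label{denom}
qq_j\in\Z\quad\text{for all }j\quad\text{and}\quad\gcd(qq_{n-1},q)=1.
\end{equation}

A \emph{Salem number} is a real algebraic integer $\beta>1$ of degree at least four whose other conjugates are $\beta^{-1}$ and numbers of modulus one. The following criterion rests on the classical argument of \cite{Bertrand,Schmidt}.

\begin{prop}\label{loop}
Let $\beta$ be a Salem number or an SC number. Let $x\in\Q(\beta)$ have a representation \eqref{rep} with digits in a finite subset of $\Z$ or of $\A_p$, respectively. Suppose that the sums $\sum_{t=1}^Nd_t\alpha^{-t}$ are bounded for every complex conjugate $\alpha$ of modulus one. Then, for each $m\ge1$, there are multiples $N<N'$ of $m$ such that
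$$
d_1\cdots d_N\,(d_{N+1}\cdots d_{N'})^\omega
$$
is also a representation of $x$.
\end{prop}
\begin{proof}
Consider the remainders
$$
r_N:=\beta^Nx-\sum_{t=1}^Nd_t\beta^{N-t}=\sum_{t\ge1}d_{N+t}\beta^{-t}.
$$
The second expression shows that they are bounded in $\R$ or in $\Q_p$, respectively. The first one shows that their other conjugates are bounded. Here we use the hypothesis for complex conjugates of modulus one, a geometric series for the conjugate $\beta^{-1}$ of a Salem number, and the ultrametric inequality for the other $p$-adic conjugates of an SC number.

Choose $k\ge1$ such that $kx$ lies in $\Z[\beta]$ or in $\A_p[\beta]$, respectively. The coordinates of $kr_N$ in the power basis lie in $\Z$ or $\A_p$, and they are fixed linear combinations of the conjugates of $r_N$. Thus they are bounded for $|\cdot|_\infty$, and in the second case also for $|\cdot|_p$. Hence $r_N$ takes finitely many values, and we choose $N,N'$ with $r_N=r_{N'}$.
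\end{proof}

\section{Bounded solutions of almost linear recurrences}
In this section, $Q(X)=\sum_{j=0}^nq_jX^j$ is a real polynomial with $n\ge2$ and $q_0=q_n=1$. We assume that its roots are simple, have modulus one, and are not roots of unity. For a real sequence $v$, we write
$$
y_t=(Qv)_t:=\sum_{j=0}^nq_jv_{t-n+j}\quad\text{and}\quad V_t:=(v_{t-n+1},\ldots,v_t),
$$
and we call $V_t$ the \emph{state} at time $t$. If $M$ is the companion matrix of $Q$ and $\e:=(0,\ldots,0,1)$, then $V_t=MV_{t-1}+y_t\e$ and
\begin{equation}\label{sums}
M^{-t}V_t=V_0+\sum_{s=1}^ty_sM^{-s}\e.
\end{equation}
The matrix $M$ preserves a Euclidean norm $\|\cdot\|$. Thus $v$ is bounded if and only if the sums in \eqref{sums} are bounded. Since $\e$ is a cyclic vector, this holds if and only if $\sum_{s=1}^ty_s\alpha^{-s}$ is bounded for each root $\alpha$ of $Q$.

We scale the norm such that $\|V\|\le|V|\le C\|V\|$, where $|\cdot|$ is the maximum norm and $C\ge1$. The closed balls of radius $r$ around $0$ for $\|\cdot\|$ and $|\cdot|$ are denoted by $B(r)$ and $K(r)$. Hence $K(r)\subset B(r)\subset K(Cr)$.

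Fix $c\in\R$, $0<\eps<1$ and an integer $m\ge n$. Put $\eps_t:=\eps$ if $t\equiv1,\ldots,n\pmod m$ and $\eps_t:=0$ otherwise. Let
$$
\mathcal T:=\{t:\eps_t=\cdots=\eps_{t+n-1}=\eps\}.
$$
For $m=n$, we have $\eps_t=\eps$ and $t\in\mathcal T$ for all $t$.

\begin{defn}
Let $\xi=(\xi_t)_{t\in\Z}$ be a real sequence. A \emph{solution for $\xi$} is a real sequence $(v_t)_{t\ge1-n}$ with $v_t\equiv\xi_t\pmod1$ for all $t$ and
$$
c\le(Qv)_t<c+1+\eps_t\quad\text{for all }t\ge1.
$$
It is \emph{standard} if $(Qv)_t<c+1$ for all $t\ge1$.
\end{defn}

The state at time $t$ lies in $\Lambda_t:=(\xi_{t-n+1},\ldots,\xi_t)+\Z^n$. For $\sigma\in\{0,1\}$, define $F_t^\sigma:\Lambda_{t-1}\to\Lambda_t$ by $F_t^\sigma V:=MV+y\e$, where $y$ is the unique number in
$$
[c+\sigma\eps_t,\ c+1+\sigma\eps_t)
$$
for which the image lies in $\Lambda_t$. The solutions are obtained by choosing an initial state and a sequence $\sigma_1,\sigma_2,\ldots$, and the standard ones by choosing $\sigma_t=0$ throughout. One step changes $\|V\|$ by at most $C_0:=|c|+2$.

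A \emph{line} of $\Lambda_t$ is a set $V+\Z\e$ with $V\in\Lambda_t$. It is determined by $v_{t-n+1},\ldots,v_{t-1}$. Since $q_0=q_n=1$, these numbers also determine $y_t$ modulo $1$. This has two consequences. First, each $F_t^\sigma$ is a bijection. Second, on the preimage of a line we have either $F_t^1=F_t^0$ everywhere or $F_t^1=F_t^0+\e$ everywhere. In the latter case, we call the line \emph{active}. This happens if and only if $y_t\in[c,c+\eps_t)+\Z$.

Let $\X$ be a shift-invariant family of sequences $\xi$. A function on $\Lambda_0$, depending on $\xi\in\X$, has \emph{mean at most $\eta$} if there is an integer $k$, independent of $\xi$, such that its average over every $k\times\cdots\times k$ cube of points of $\Lambda_0$ is at most $\eta$.

\begin{defn}\label{regular}
The family $\X$ is \emph{regular} if the following conditions hold.
\begin{enumerate}
\item[(R1)] There is an integer $b\ge1$ with this property: if $\xi\in\X$ and $\eps_{t+1}=\eps$, then among any $b$ consecutive points of a line of $\Lambda_t$, at least one is mapped to an active line of $\Lambda_{t+1}$.
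\item[(R2)] For each $\eta>0$ and all large $L$, the following set has an indicator function of mean at most $\eta$: the set of $V\in\Lambda_0$ whose standard solution lies on an active line at no time in $\mathcal T\cap[1,L]$.
\item[(R3)] For each $\eta>0$ and all large $L$, the function
$$
f_L(V):=\E\,\Big\|\sum_{t=1}^Ly_tM^{-t}\e\Big\|
$$
has mean at most $\eta L$. Here $y_t$ belongs to the solution starting at $V$, and $\E$ is the average over $(\sigma_1,\ldots,\sigma_L)\in\{0,1\}^L$.
\end{enumerate}
\end{defn}

From now on, $\X$ is regular and $\xi\in\X$. By shift invariance, every multiple of $m$ can serve as initial time. Given $S_0\subset\Lambda_0$, we define
$$
S_t:=F_t^0S_{t-1}\cup F_t^1S_{t-1}\quad\text{and}\quad\Delta_t:=F_t^0S_{t-1}\,\triangle\,F_t^1S_{t-1},
$$
where $\triangle$ is the symmetric difference. Thus $S_t$ is the set of states that can be reached from $S_0$. Our isoperimetric inequality reads as follows. It is essential that the constant $\kappa:=\frac12(2b)^{-n}$ does not depend on $a$.

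\begin{lem}\label{lines}
Let $a\ge1$, $D\ge\max\{b,C_0\}$, and $s\in\mathcal T$ with $s\ge1$. Suppose that $N\ge1$ active lines of $\Lambda_s$ meet $F_s^0S_{s-1}\cap K(aD)$. Then
$$
\#\big(S_{s+n-1}\cap K(D)\big)\ge\kappa D^n
\quad\text{or}\quad
\sum_{t=s}^{s+n-1}\#\big(\Delta_t\cap B((a+1)D)\big)\ge\frac{N}{2(6ab)^n}.
$$
\end{lem}
\begin{proof}
To simplify the notation, let $s=1$. Put $B:=B((a+1)D)$, and let $E$ be the sum in the second alternative. We say that a line of $\Lambda_t$, $1\le t\le n$, is \emph{cut} if it meets $\Delta_t\cap B$. There are at most $E$ cut lines. On an active line, $F_t^1S_{t-1}$ is the translate of $F_t^0S_{t-1}$ by $\e$. Since $B$ is convex, we obtain:
\begin{itemize}
\item[$(*)$] If an active line is not cut and meets $F_t^0S_{t-1}\cap B$, then all its points in $B$ belong to $S_t$.
\end{itemize}

Let $k:=\lfloor D/b\rfloor\ge D/(2b)$. Each of the $N$ given lines is described by numbers $v_{2-n},\ldots,v_0$ of modulus at most $aD$. We extend it by choosing $v_1,\ldots,v_n$ successively, with $v_t\equiv\xi_t$ and $|v_t|\le D$. For $t<n$, we require that $V_t$ is mapped to an active line. By (R1), we can select $k$ values at every step. This gives $Nk^n$ sequences $(v_{2-n},\ldots,v_n)$, which we call branches. The states $V_1,\ldots,V_n$ of a branch lie in $K(aD)$ and on active lines.

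Suppose that none of these $n$ lines is cut. Then $V_1\in S_1$ by $(*)$. If $V_t\in S_t$ and $t<n$, then $F^0_{t+1}V_t$ lies in $B$ and on the line of $V_{t+1}$. Hence $V_{t+1}\in S_{t+1}$ by $(*)$. Therefore $V_n\in S_n\cap K(D)$.

A given line of $\Lambda_t$ fixes $n-1$ of the $2n-1$ entries of a branch. Each of the other entries has at most $3aD$ possible values. Thus at most $E(3aD)^n$ branches meet a cut line. If the second alternative fails, this number is less than $Nk^n/2$. Then one of the $N$ lines has at least $k^n/2\ge\kappa D^n$ branches without cut lines. Their final states $(v_1,\ldots,v_n)$ are distinct, which proves the first alternative.
\end{proof}

For a function $g$ and a set $S$, we write $g(S):=\sum_{V\in S}g(V)$.

\begin{prop}\label{growth}
There are a continuous function $\varphi:\R^n\to[0,1]$ with compact support, a number $\theta>0$ and a positive multiple $L$ of $m$ with the following properties. For all $\xi\in\X$, we have $\varphi(\Lambda_0)\ge\theta$, and for all $S_0\subset\Lambda_0$,
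$$
\varphi(S_0)\ge\theta/2\quad\Longrightarrow\quad\varphi(S_L)\ge\min\{\theta,\ \varphi(S_0)+1\}.
$$
\end{prop}
\begin{proof}
We first fix the constants. The scale $D\ge1$ will be chosen last. Put
$$
\delta:=\kappa/10,\qquad\theta:=\delta D^n,\qquad\psi(V):=\exp(-\|V\|/D).
$$
There are constants $C_1$ and $a_0$, independent of $D$, such that every translate $\Lambda$ of $\Z^n$ satisfies
$$
\psi(\Lambda)\le C_1D^n\quad\text{and}\quad\psi(\Lambda\setminus B(a_0D))\le\theta/4.
$$
Let $a:=C(a_0+1)$ and $\varphi:=\max\{\psi-\exp(-a-4),0\}$. Then
\begin{equation}\label{philower}
\varphi\ge\tfrac1{10}\ \text{ on }B(2D)\quad\text{and}\quad\varphi\ge\exp(-a-3)\ \text{ on }B((a+2)D).
\end{equation}
In particular, $\varphi(\Lambda_0)\ge D^n/10\ge\theta$. Choose a multiple $L_0$ of $m$ for which (R2) holds with $\eta=\delta/(8(4a)^n)$. Put $L_1:=L_0+m$, and define $\gamma>0$ by
$$
2\gamma L_1=\frac{\exp(-a-3)}{2}\cdot\frac{\delta}{24aL_0}\cdot\frac1{2(6ab)^n}.
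$$
Choose a multiple $L$ of $L_1$ for which (R3) holds with $\eta=\gamma/(9C_1)$. Finally, let $D$ be larger than $b$, $C_0L$, $1/\gamma$ and the sides of the cubes in these instances of (R2) and (R3). During $L$ steps, the norm of a state changes by at most $D$.

\smallskip
Define functions $g_t$ on $\Lambda_t$ by
$$
g_L:=\varphi\quad\text{and}\quad g_{t-1}:=\tfrac12\big(g_t\circ F_t^0+g_t\circ F_t^1\big).
$$
Since the maps $F_t^\sigma$ are injective, we have $g_t(S_t)=g_{t-1}(S_{t-1})+\frac12g_t(\Delta_t)$. Therefore
\begin{equation}\label{balance}
\varphi(S_L)=g_0(S_0)+\frac12\sum_{t=1}^Lg_t(\Delta_t).
\end{equation}

We estimate the first term. By \eqref{sums} and the mean value theorem,
$$
|g_0(V)-\varphi(V)|\le\frac3D\,\psi(V)f_L(V).
$$
On each cube of (R3), the function $\psi$ varies by a factor of at most $3$. Summing over a partition of $\Lambda_0$ into such cubes, we obtain
\begin{equation}\label{loss}
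g_0(S_0)\ge\varphi(S_0)-\frac9D\cdot\frac{\gamma L}{9C_1}\,\psi(\Lambda_0)\ge\varphi(S_0)-\gamma LD^{n-1}.
\end{equation}

Now we estimate the second term. Since $\varphi(S_0)\ge\theta/2$, at least $\theta/4$ points of $S_0$ lie in $B(a_0D)$. Their standard solutions have distinct states at each time, and they stay in $K(aD)$ up to time $L$. Let $s<L$ be a non-negative multiple of $L_1$. We apply (R2) at time $s$. The cubes that meet $K(aD)$ contain at most $(4aD)^n$ points. Hence all but at most $\theta/8$ of our solutions lie on an active line at some time in $\mathcal T\cap(s,s+L_0]$. For one of these times, this happens to at least $\theta/(8L_0)$ of them. A line has at most $3aD$ points in $K(aD)$. Thus Lemma~\ref{lines} applies with
$$
N\ge\frac{\delta D^{n-1}}{24aL_0},
$$
and the times occurring in the lemma lie in $(s,s+L_1]$.

Suppose that the first alternative of the lemma holds for some $s$. Applying the injective maps $F_t^0$, we find $\kappa D^n$ points of $S_L$ in $B(2D)$. Then $\varphi(S_L)\ge\theta$ by \eqref{philower}.

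Otherwise, the second alternative holds for all $L/L_1$ values of $s$. By \eqref{philower}, we have $g_t\ge\exp(-a-3)$ on $B((a+1)D)$. By the choice of $\gamma$, the second term of \eqref{balance} is at least $2\gamma LD^{n-1}$. Together with \eqref{loss}, this gives
$$
\varphi(S_L)\ge\varphi(S_0)+\gamma LD^{n-1}\ge\varphi(S_0)+1.\qedhere
$$
\end{proof}

We come to the main result of this section. It says that a finite initial segment of $\xi$ can guarantee a bounded solution from a prescribed state, however the sequence continues in $\X$.

\begin{thm}\label{seed}
Let $\X$ be regular and $\xi\in\X$. There are a standard solution $u$ for $\xi$ and an integer $T\ge1$ with the following properties.
\begin{enumerate}
\item[(i)] If $\xi'\in\X$ and $\xi'_t=u_t$ for $1-n\le t\le T$, then there is a bounded solution for $\xi'$ with initial state $(\xi'_{1-n},\ldots,\xi'_0)$.
\item[(ii)] Suppose that $(Qv)_t\ne c$ for all solutions $v$ for $\xi$ and all $t\ge1$. Then there is $\rho>0$ such that the conclusion of \textup{(i)} holds for all $\xi'\in\X$ with $|\xi'_t-u_t|<\rho$ for $1-n\le t\le T$.
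\end{enumerate}
\end{thm}
\begin{proof}
Let $\varphi$, $\theta$ and $L$ be as in Proposition~\ref{growth}. We first show, for any sequence in $\X$, that a bounded solution starts in $S_0$ if $\varphi(S_{jL})\ge\theta/2$ for some $j\ge0$. Let $R_j:=S_{jL}\cap\operatorname{supp}\varphi$. For $i\ge j$, let $R_{i+1}$ be the set of states in $\operatorname{supp}\varphi$ that can be reached from $R_i$ in $L$ steps. By Proposition~\ref{growth}, we have $\varphi(R_i)\ge\theta/2$ for all $i\ge j$. Thus the sets $R_i$ are finite and non-empty. By K\"onig's lemma, there is a solution starting in $S_0$ with $V_{iL}\in R_i$ for all $i\ge j$. This solution is bounded.

Now consider the given sequence $\xi$. Call a finite set $S_0\subset\Lambda_0$ \emph{fertile} if $\varphi(S_{jL})\ge\theta$ for some $j\ge1$. The set $\Lambda_0\cap\operatorname{supp}\varphi$ is fertile. Suppose that $S_0=S_0'\cup S_0''$ is fertile. Since $S_{jL}=S'_{jL}\cup S''_{jL}$, one of the two parts, say the first, satisfies $\varphi(S'_{jL})\ge\theta/2$. Repeated application of Proposition~\ref{growth} shows that $S_0'$ is fertile. Hence a minimal fertile set consists of a single state $V$.

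Let $S_0=\{V\}$, choose $T=jL$ with $\varphi(S_T)\ge\theta$, and let $u$ be the standard solution starting at $V$. In case (i), the sets $\Lambda_t$ and the maps $F_t^\sigma$ for $\xi$ and $\xi'$ agree up to time $T$. The assertion follows from the first paragraph.

In case (ii), put $h:=\xi'-u$. Up to time $T$, there are finitely many solutions $v$ for $\xi$ that start at $V$, and they satisfy the defining inequalities strictly. If $\rho$ is small, each $v+h$ is therefore a solution for $\xi'$ up to time $T$, with initial state $(\xi'_{1-n},\ldots,\xi'_0)$. The final states form a translate of $S_T$ by a vector of maximum norm less than $\rho$. For small $\rho$, the sum of $\varphi$ over this translate is at least $\theta/2$, and the first paragraph applies again.
\end{proof}

\section{Periodic beta-representations of $p$-adic numbers}
We start by verifying regularity. For the connection between rounding errors and $p$-adic digits in degree two, compare \cite{BV}.

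\begin{lem}\label{regrat}
Let $Q$ be as in Section 3, and suppose that \eqref{denom} holds for an integer $q\ge2$. Let $c=0$, $\eps=1/q$ and $m\ge n$. Then
$$
\X:=\{\xi:(Q\xi)_t\in q^{-1}\Z\text{ for all }t\}
$$
is regular. If $\sigma_1,\ldots,\sigma_L$ are fixed and $V$ is uniformly distributed on $q^L$ consecutive points of a line of $\Lambda_0$, then the numbers $y_t-\sigma_t\eps_t$, $1\le t\le L$, are independent and uniformly distributed on $\{0,\frac1q,\ldots,\frac{q-1}q\}$.
\end{lem}
\begin{proof}
All $y_t$ lie in $q^{-1}\Z$. Let $h$ be the solution of $Qh=0$ with initial state $\e$. By induction, \eqref{denom} implies that $q^th_t$ is an integer congruent to $(-qq_{n-1})^t$ modulo $q$ for $t\ge0$. In particular, it is coprime to $q$.

Replace $V$ by $V+kq^j\e$, where $0\le j<L$ and $q\nmid k$. Up to time $j$, the solution changes by the integer sequence $kq^jh$, so that $y_1,\ldots,y_j$ remain the same. Modulo $1$, the number $y_{j+1}$ changes by $-kq^jh_{j+1}\notin\Z$. Thus $q^L$ consecutive points give $q^L$ different words $y_1\cdots y_L$. This proves the last assertion.

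Condition (R1) follows with $b=q$. For $L\ge jm$, the set in (R2) has mean at most $(1-1/q)^j$. For (R3), choose the $\sigma_t$ at random as well. Then the $y_t$ are independent and bounded, and their expectations have period $m$. Since $1$ is not an eigenvalue of $M^m$, the expectation of $\sum_{t\le L}y_tM^{-t}\e$ is bounded. Its variance is $O(L)$. Hence $f_L$ has mean $O(\sqrt L)$.
\end{proof}

\begin{thm}\label{thmpadic}
Let $\beta$ be an SC number and $\eta>0$. There is a finite word $w$ over $\Nn$ with the following property. Every $x\in\Q(\beta)\cap\Z_p$ whose beta-expansion contains $w$ has an eventually periodic representation \eqref{rep} with digits in $\Nb$, in which the digit $1$ has frequency at most $\eta$.
\end{thm}
\begin{proof}
Let $Q$ be the minimal polynomial of $\beta$, and choose $m\ge n$ with $n/m\le\eta$. We apply Theorem~\ref{seed} to the family of Lemma~\ref{regrat} and to $\xi=0$. Put $w:=(Qu)_1\cdots(Qu)_T$.

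Let $e_1e_2\cdots$ be the beta-expansion of $x$. After replacing $x$ by one of its remainders, we may assume that it starts with $w$. Let $\xi'$ be the sequence that agrees with $u$ for $1-n\le t\le0$ and satisfies
$$
(Q\xi')_t=e_t\quad\text{for }t\ge1,\qquad(Q\xi')_t=0\quad\text{for }t\le0.
$$
Then $\xi'\in\X$ and $\xi'_t=u_t$ for $1-n\le t\le T$. By Theorem~\ref{seed}~(i), there is a bounded solution $v$ for $\xi'$ with the same initial state. The numbers $d_t:=(Qv)_t$ belong to $\Nb$, and $d_t=1$ is possible only for $t\equiv1,\ldots,n\pmod m$.

The sequence $z:=v-\xi'$ is integral and vanishes for $1-n\le t\le0$. In $\Q_p$, we therefore have
$$
\sum_{t\ge1}(d_t-e_t)\beta^{-t}=\sum_{t\ge1}(Qz)_t\beta^{-t}=\beta^{-n}Q(\beta)\sum_{t\ge1}z_t\beta^{-t}=0.
$$
Thus $d_1d_2\cdots$ represents $x$. Since $v$ is bounded, so are the sums $\sum_{t\le N}d_t\alpha^{-t}$ for all complex roots $\alpha$ of $Q$. Proposition~\ref{loop} yields an eventually periodic representation whose period is a multiple of $m$. The digit $1$ has frequency at most $n/m$ in it.
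\end{proof}

\begin{thm}\label{thmchar}
Let $\beta\in\Q_p$ with $|\beta|_p>1$. Let $\mathcal P$ be the set of $x\in\Z_p$ that have an eventually periodic representation \eqref{rep} with digits in $\Nb$. The following assertions are equivalent.
\begin{enumerate}
\item[(i)] $\beta$ is a PC number or an SC number.
\item[(ii)] $\mathcal P\supset\Q(\beta)\cap\mathcal O$ for an open set $\mathcal O\subset\Z_p$ of full Haar measure.
\item[(iii)] $\mathcal P$ contains a set of positive integers of density one.
\end{enumerate}
If they hold, there is $\delta>0$ such that only $O(X^{1-\delta})$ positive integers up to $X$ lie outside $\mathcal P$.
\end{thm}
\begin{proof}
Assume (i). For a PC number, we take $\mathcal O=\Z_p$. For an SC number, let $\mathcal O$ be the set of numbers whose expansion contains the word $w$ of Theorem~\ref{thmpadic}. If $w$ has length $T$, the complement of $\mathcal O$ is covered by $(q^T-1)^j$ residue classes modulo $q^{jT}$ for each $j$. This proves (ii) and the last assertion. A closed null set is covered by finitely many residue classes of arbitrarily small total density. Hence (ii) implies (iii).

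Assume (iii). We adapt the proof of \cite[Theorem~4.4]{SSS}. Let $k\in\mathcal P$ be a positive integer whose representation has preperiod $j\ge1$ and period $\ell\ge2$. Then $\beta$ is a root of
$$
f_k(X):=(X^\ell-1)\Big(kX^j-\sum_{t=1}^jd_tX^{j-t}\Big)-\sum_{t=1}^\ell d_{j+t}X^{\ell-t}\in\A_p[X].
$$
The leading coefficient is $k$, and $\mathcal P$ contains two consecutive positive integers. Thus $\beta$ is integral over $\A_p$.

Choose $k$ coprime to $p$. All coefficients of $f_k$ have $p$-adic absolute value at most $q$. Since $\beta k-d_1\in\Z_p$, equality holds for the second coefficient $-d_1$. The Newton polygon shows that $\beta$ is the only root of $f_k$ with $|\cdot|_p>1$.

If $\alpha$ is a complex conjugate with $|\alpha|>1$, then $f_k(\alpha)=0$ gives $k=\sum_td_t\alpha^{-t}$. Hence $k\le1/(|\alpha|-1)$, which is false for large $k$. Finally, if one complex conjugate has modulus one, the set of conjugates is closed under inversion, and so all of them have modulus one. This proves (i).
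\end{proof}

\begin{cor}\label{corpadic}
For each SC number $\beta$, there is an integer $d$ such that every $x\in\Q(\beta)$ has an eventually periodic representation $x=\sum_{t\ge-L}d_t\beta^{-t}$ with digits in $\Nb\cup\{d\}$.
\end{cor}
\begin{proof}
Choose $d$ with $-d\in\mathcal O$. For large $L$, we have $\beta^{-L}x-d\in\mathcal O\cap\Q(\beta)$.
\end{proof}

\begin{rem}
If the beta-expansion of $x$ does not contain the digit $0$, it is the only representation \eqref{rep} of $x$ with digits in $\Nb$. For such $x\in\Q(\beta)$, the assertion $x\in\mathcal P$ is Schmidt's conjecture itself. This is the reason for the exceptional set in Theorem~\ref{thmchar}.
\end{rem}

\section{Periodic beta-representations in Salem bases}
Let $\beta$ be a Salem number with minimal polynomial $P$, and put $\tau:=\beta+\beta^{-1}$. Then
$$
P(X)=(X^2-\tau X+1)\,Q(X),
$$
where $Q$ is as in Section 3. The numbers $\tau$ and $q_1=q_{n-1}\in\tau+\Z$ are irrational. We take $m=n$ and choose $\eps>0$ so small that
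\begin{equation}\label{choice}
c:=\frac{2\eps}{\tau-2}<\frac1{\beta-1}\quad\text{and}\quad\tau+(\tau+2)\eps\le\lfloor\tau\rfloor+1.
\end{equation}
Let $\X:=\{\xi:(P\xi)_t\in\Z\text{ for all }t\}$.

Write $\T:=\R/\Z$, and let $J\subset\T$ be the image of $[c,c+\eps)$. For $b\in\T$ and $\sigma\in\{0,1\}$, let $[b]_\sigma$ be the representative of $b$ in $[c+\sigma\eps,c+1+\sigma\eps)$. The maps
$$
G_\sigma:\T^2\to\T^2,\qquad G_\sigma(a,b):=(b,\ \tau[b]_\sigma-a)
$$
are piecewise affine bijections that preserve Lebesgue measure. They are variants of the sawtooth map (\emph{cf.}~\cite{Vaienti}). We need two facts about them before we can prove Theorem~\ref{thmsalem}.

\begin{lem}\label{hole}
Almost every forward orbit of $G_0$ meets $\T\times J$.
\end{lem}
\begin{proof}
Fix $(a,b)$ and consider the initial points $(a+s,b+\beta s)$ with $0\le s\le1$. The second coordinates along the orbit are represented by numbers $y_1,y_2,\ldots\in[c,c+1)$ with
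$$
y_0=a+s,\qquad y_1\equiv b+\beta s,\qquad y_{t+1}\equiv\tau y_t-y_{t-1}\pmod1.
$$
Let $E_t$ be the set of $s$ for which $y_1,\ldots,y_t\ge c+\eps$. Inductively, we partition $E_t$ into $N_t$ intervals on which $y_j$ is affine with slope $\beta^j$ for all $j\le t$. On such an interval, $y_{t+1}$ is congruent to an affine function of slope $\beta^{t+1}$. Its intersection with $E_{t+1}$ therefore consists of intervals separated by gaps of length $\eps\beta^{-t-1}$. Consequently, the Lebesgue measures satisfy
$$
|E_t|-|E_{t+1}|\ge\eps\beta^{-t-1}\max\{N_{t+1}-N_t,0\}.
$$
The sum of the right-hand sides converges. By Kronecker's lemma, $N_t\beta^{-t}\to0$. Since $|E_t|\le N_t\beta^{-t}$, the intersection of the sets $E_t$ is null. Fubini's theorem completes the proof.
\end{proof}

\begin{lem}\label{eigen}
Let $Uf:=\frac12(f\circ G_0+f\circ G_1)$ on $L^2(\T^2)$. If $Uf=\lambda f$ with $|\lambda|=1$ and $f\ne0$, then $\lambda=1$ and $f$ is constant.
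\end{lem}
\begin{proof}
All identities hold almost everywhere. By strict convexity of the norm, we have $f\circ G_0=f\circ G_1=\lambda f$. For $b\in J$, we have $G_1(a,b)=G_0(a-\tau,b)$, and hence $f(a,b)=f(a-\tau,b)$. Since $\tau$ is irrational, there is a function $g$ with $f(a,b)=g(b)$ on $\T\times J$. Applying $G_0$, we obtain $f(a,b)=\lambda g(a)$ on $J\times\T$. Comparison on $J\times J$ shows that $g$ is a constant with $g=\lambda g$. Thus $(f-g)\circ G_0=\lambda(f-g)$, and $f-g$ vanishes on $\T\times J$. By Lemma~\ref{hole}, $f=g$.
\end{proof}

For $\xi\in\X$ and $V\in\Lambda_t$, choose a sequence $v\equiv\xi\pmod1$ with state $V$ at time $t$. We define the \emph{phase} of $V$ by
$$
\omega_t(V):=\big((Qv)_t,(Qv)_{t+1}\big)\in\T^2.
$$
It does not depend on the choice of $v$, because $q_0=q_n=1$. Since
$$
(Qv)_{t+2}-\tau(Qv)_{t+1}+(Qv)_t=(Pv)_{t+2}\in\Z,
$$
we have $\omega_{t+1}\circ F_{t+1}^\sigma=G_\sigma\circ\omega_t$. If $\omega_t(V)=(a,b)$, this step has $y_{t+1}=[b]_\sigma$, and it leads to an active line if and only if $b\in J$.

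\begin{lem}\label{regsalem}
The family $\X$ is regular.
\end{lem}
\begin{proof}
The phase is an affine function of $V$. Increasing the first coordinate of $V$ by one adds $(q_1,0)$ to it, and increasing the last one adds $(0,q_{n-1})$. As $q_{n-1}$ is irrational, (R1) follows. These two vectors generate a dense subgroup of $\T^2$. By Weyl's theorem, the averages of a Riemann integrable function of the phase over large cubes tend to its integral, uniformly in the cube and in $\xi$. The functions in (R2) and (R3) are of this kind. In particular, (R2) follows from Lemma~\ref{hole}.

For (R3), choose the initial phase and the $\sigma_t$ uniformly and independently. The phases then form a stationary Markov chain with transition operator $U$. Hence there are bounded functions $f,g$ such that
$$
c_k:=\E(y_ty_{t+k})=\langle U^{k-1}f,g\rangle\quad\text{for }k\ge1.
$$
Let $\alpha$ be a root of $Q$. By Lemma~\ref{eigen}, the contraction $\alpha U$ has no non-zero fixed vector. The mean ergodic theorem gives $\sum_{k=1}^N\alpha^kc_k=o(N)$. Therefore
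$$
\E\,\Big|\sum_{t=1}^Ly_t\alpha^{-t}\Big|^2=L\,\E(y_1^2)+2\operatorname{Re}\sum_{N=1}^{L-1}\sum_{k=1}^N\alpha^kc_k=o(L^2).
$$
Diagonalising $M$, we see that the integral of $f_L$ is $o(L)$.
\end{proof}

\begin{thm}\label{thmsalem}
Let $\beta$ be a Salem number. There is an open set $\mathcal O\subset\R$, containing almost every point of $[0,1]$, such that every $x\in\Q(\beta)\cap\mathcal O$ has an eventually periodic representation \eqref{rep} with digits in
$$
\mathcal A:=\{-1,0,1,\ldots,\lfloor\beta+\beta^{-1}\rfloor\}.
$$
In particular, the proportion of the rational numbers in $[0,1]$ with denominator at most $X$ that have such a representation tends to one as $X\to\infty$.
\end{thm}
\begin{proof}
A \emph{path} from $(a,b)\in\T^2$ is a sequence $y_1,y_2,\ldots$ in $[c,c+1+\eps)$ with
$$
y_1\equiv b,\qquad y_2\equiv\tau y_1-a,\qquad y_{t+1}\equiv\tau y_t-y_{t-1}\pmod1\quad(t\ge2).
$$
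The paths from $\omega_0(V)$ are exactly the sequences $Qv$, where $v$ is a solution starting at $V$. We call a point of $\T^2$ \emph{good} if it has a path for which the sums in \eqref{sums} are bounded.

First we show that the good points contain a non-empty open set. The points that have a path taking the value $c$ lie on countably many line segments. The phases of the states in $\Lambda_0$ form a coset of a fixed countable subgroup of $\T^2$. Every coset occurs, because $\xi_{-n},\ldots,\xi_1$ can be prescribed freely. Hence some $\xi\in\X$ satisfies the hypothesis of Theorem~\ref{seed}~(ii).

Let $u$ be the solution given by that theorem and $V$ its initial state. We put $u_t:=\xi_t$ for $t\le-n$. Let $h$ satisfy $Ph=0$ and $h_t=0$ for $1-n\le t\le0$. The two values $h_{-n}$ and $h_1$ are arbitrary, and they determine $h$. The sequence $\xi':=u+h$ belongs to $\X$, and the phase of $V$ with respect to $\xi'$ is $\omega_0(V)+(h_{-n},h_1)$. If $h_{-n}$ and $h_1$ are small, Theorem~\ref{seed}~(ii) shows that this phase is good. Thus there is a non-empty open set $\Omega_0$ of good points.

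Let $\Omega$ be the set of points that are mapped into $\Omega_0$ by some finite composition of $G_0$ and $G_1$. All of them are good. The complement of $\Omega$ is mapped into itself by both measure-preserving bijections. Hence its indicator function is fixed by $U$, and $\Omega$ has full measure by Lemma~\ref{eigen}. Each composition is continuous outside a closed null set. Therefore the interior of $\Omega$ has full measure as well.

Let $Y$ be the set of $(y_{-1},y_0)\in(c,c+1)^2$ for which $(y_0,\tau y_0-y_{-1})$ lies in the interior of $\Omega$. It is open and has full measure in this square. Put
$$
\mathcal O:=\{y_0-\beta^{-1}y_{-1}:(y_{-1},y_0)\in Y\}.
$$
This set is open. By Fubini's theorem, it has full measure in the interval
$$
\big(c-(c+1)/\beta,\ c+1-c/\beta\big),
$$
which contains $[0,1]$ by \eqref{choice}.

Now let $x=y_0-\beta^{-1}y_{-1}\in\Q(\beta)$ with $(y_{-1},y_0)\in Y$. Choose a path $y_1,y_2,\ldots$ from $(y_0,\tau y_0-y_{-1})$ with bounded sums, and define
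$$
d_{t+1}:=\tau y_t-y_{t-1}-y_{t+1}\in\Z\quad\text{and}\quad x_t:=y_t-\beta^{-1}y_{t-1}\qquad(t\ge0).
$$
Then $x_0=x$ and $\beta x_t=d_{t+1}+x_{t+1}$. Since $x_t$ is bounded, $d_1d_2\cdots$ represents $x$. By \eqref{choice},
$$
-2=\tau c-2(c+1+\eps)<d_t<\tau(c+1+\eps)-2c\le\lfloor\tau\rfloor+1,
$$
so that $d_t\in\mathcal A$. For each root $\alpha$ of $Q$, the sums $\sum_{t\le N}y_t\alpha^{-t}$ are bounded, and hence so are the sums $\sum_{t\le N}d_t\alpha^{-t}$. Proposition~\ref{loop} gives an eventually periodic representation.

The last assertion follows because the Farey fractions are equidistributed and $[0,1]\setminus\mathcal O$ is a closed null set.
\end{proof}

\begin{cor}\label{corsalem}
For each Salem number $\beta$, there is a set of at most $\lfloor\beta+\beta^{-1}\rfloor+3$ integers such that every $x\in\Q(\beta)$ has an eventually periodic representation $x=\sum_{t\ge-L}d_t\beta^{-t}$ with digits in this set.
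\end{cor}
\begin{proof}
Choose $d\in\Q$ with $-d\in\mathcal O$. As in Corollary~\ref{corpadic}, the digits $\mathcal A\cup\{d\}$ are sufficient. Multiplying all digits by the denominator of $d$ preserves this property.
\end{proof}

\begin{expl}
The polynomial $X^4-10X^3-10X+1$ defines a Salem number $\beta$ with $\tau=5+\sqrt{27}$. Its beta-expansions use the digits $0,\ldots,10$. By Theorem~\ref{thmsalem}, almost all rational numbers in $[0,1]$ have an eventually periodic representation once the digit $-1$ is added.
\end{expl}

\begin{rem}
The numbers of the form \eqref{rep} over a set of $k$ digits form a compact set, which is null if $k<\beta$, or if $k<|\beta|_p$ in the $p$-adic case. Hence no digit set in Theorem~\ref{thmsalem} can have fewer than $\lceil\beta\rceil$ elements, while $\mathcal A$ has $\lceil\beta\rceil+1$ or $\lceil\beta\rceil+2$. The set $\Nb$ in Theorem~\ref{thmchar} exceeds the lower bound by one.
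\end{rem}

\section{Shift radix systems and discretised rotations}
For $\xi=0$ and $c=0$, the standard solutions of Section 3 are the orbits of the shift radix system with parameter $(1,q_1,\ldots,q_{n-1})$ (\emph{cf.}~\cite{srs1,KT}). In dimension two, they are the integer sequences with
\begin{equation}\label{rot}
0\le a_{t-2}+\lambda a_{t-1}+a_t<1,\qquad|\lambda|<2.
\end{equation}
It is conjectured that all these sequences are periodic. Apart from the trivial values $0$ and $\pm1$, this has been proved for eight quadratic values of $\lambda$ \cite{ABPS}. Akiyama and Peth\H{o} \cite{AP} showed that there are always infinitely many periodic orbits. Our method gives the following relaxed version of the conjecture.

\begin{thm}\label{thmrot}
Let $\lambda\in(-2,2)$ be rational or transcendental, and let $\eps>0$. For a set of pairs $(a_{-1},a_0)\in\Z^2$ of density one, there is an eventually periodic integer sequence $(a_t)_{t\ge-1}$ with
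$$
0\le a_{t-2}+\lambda a_{t-1}+a_t<1+\eps\quad\text{for all }t\ge1.
$$
If $\lambda$ is rational, the condition ``$<1+\eps$'' can be replaced by ``$\le1$''.
\end{thm}
\begin{proof}
We may assume that $\lambda\notin\Z$ and $\eps<1$. Let $Q=X^2+\lambda X+1$, $c=0$ and $m=2$. If $\lambda$ is rational with denominator $q$, we take $\eps=1/q$ and the regular family of Lemma~\ref{regrat}.

If $\lambda$ is transcendental, let $\X$ consist of all real sequences. Condition (R1) holds because $\lambda$ is irrational. Let $h_t(V)$ be the solution of $Qh=0$ with initial state $V$. By \eqref{sums}, a solution starting at $V$ satisfies
$$
y_t\equiv\xi_t-h_t(V)-\sum_{s<t}h_{t-s}(\e)\,y_s\pmod1.
$$
Here $h_t(\e)$ is an integer polynomial in $\lambda$ of degree $t$. By Weyl's theorem, the vectors $(\xi_t-h_t(V))_{1\le t\le L}$ are equidistributed in $\T^L$ as $V$ runs through large cubes, uniformly in the cube and in $\xi$. For fixed $\sigma_1,\ldots,\sigma_L$, the triangular relations above define a piecewise affine map that preserves Lebesgue measure. Thus the numbers $y_t-\sigma_t\eps$ are independent and uniformly distributed on $[0,1)$ in the limit. Conditions (R2) and (R3) follow as in Lemma~\ref{regrat}.

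We apply Theorem~\ref{seed}. In the rational case, we use part (i) with $\xi=0$. In the transcendental case, we use part (ii) with a sequence $\xi$ such that $(Q\xi)_t\notin\Z+\lambda\Z$ for all $t$. We obtain a state $V$, an integer $T$ and a set $\mathcal W$ of blocks of length $T$ with the following property: if $\xi'\in\X$ has initial state $V$ and $((Q\xi')_1,\ldots,(Q\xi')_T)\in\mathcal W$, then a bounded solution for $\xi'$ starts at $V$. In the first case, $\mathcal W$ consists of one word over $\{0,\frac1q,\ldots,\frac{q-1}q\}$. In the second case, it is a non-empty open box in $(0,1)^T$.

Let $a$ satisfy \eqref{rot}. By the independence shown above, the sequence $Qa$ contains a block from $\mathcal W$ for a set of initial pairs of density one. Suppose that such a block starts at time $s+1$. Choose $\xi'\in\X$ with initial state $V$ and $(Q\xi')_t=(Qa)_{s+t}$ for $t\ge1$, and let $v$ be a bounded solution for $\xi'$ starting at $V$. For $t\ge1$, we replace $a_{s+t}$ by the integer
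$$
(a_{s+t}-\xi'_t)+v_t.
$$
The first summand is annihilated by $Q$ and is therefore bounded. Hence the new sequence is bounded and satisfies the relaxed inequalities. Some pair of consecutive terms occurs twice in it, and repeating the segment between the two occurrences gives the result.
\end{proof}

\end{document}
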